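\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathrm{i}}
\begin{document}

\title{Can local DFA exponents tell whether $GBP$ and $EUR$ are the same currency?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ausloos and Ivanova concluded that the British Pound ($GBP$) behaved as a Euro ($EUR$) currency, because the local Detrended Fluctuation Analysis (DFA) exponents of European exchange rates against $GBP$ moved together. We derive the joint distribution of such exponents. For independent returns $x$ of finite variance, a window of $n$ days and growing boxes of size of order $b$, the Gaussian limit law of the Brownian case holds if and only if $\E\min(|x|^4,nb)=o(b)$. The limiting correlation of two exponents is then the square of the correlation of the returns. For tail index $2<\nu<4$, a stable law takes over below $b\sim n^{4/\nu-1}$. Sliding boxes remove this transition. An exact finite-sample result covers long memory and common stochastic volatility. These results reverse the original inference. In the Gaussian regime, a pound behaving like the member currencies gives a correlation of about $0.54$, whereas the value $1$ is approached by a pound which moves much more than they do.
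\end{abstract}

\noindent{\bf Key words.} Econophysics; Detrended fluctuation analysis; Base currency; Fat tails; Stable laws; Euro

\section{Historical Introduction}

The British referendum on the euro, much discussed in 2001, never took place, and the United Kingdom left the European Union in 2020 with its own money. The economic question goes back to Mundell \cite{mundell}: a country loses little by giving up its currency if it has little need to let that currency move against those of its partners. It is natural to look for evidence in the exchange rates themselves.

Ausloos and Ivanova \cite{AI} did so with the DFA exponent $\alpha$ \cite{peng}, computed in a moving window for each euro currency quoted against $GBP$. They observed that (i) these local exponents follow the one of $EUR/GBP$, (ii) their mean is close to their median, and (iii) several scatter plots of one exponent against another lie along the diagonal. They inferred that $GBP$ already belonged to the euro system. To judge this, one needs the joint distribution of several DFA exponents when returns have fat tails.

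Existing theory does not supply it. L{\o}vsletten \cite{lov} computed the mean of the DFA function and left its variance and limit law for later work. Limit theorems are known for Gaussian long-memory series \cite{BK,blythe}, as is the distribution of the DFA function of a Gaussian process \cite{sikora}. The closest work without Gaussianity is that of Prass and Pumi \cite{PP}, who obtain second moments and laws of large numbers under a finite fourth moment. Heavier tails have been studied by simulation \cite{barunik}.

Three results are proved here. Theorem~\ref{t1} gives a necessary and sufficient condition for the Gaussian limit among all independent returns of finite variance, and the law which replaces it for power tails. Theorem~\ref{t2} shows that sliding boxes need no such condition. Theorem~\ref{t3} gives the exact form of the correlation matrix of the exponents for a finite record. To our knowledge these results are new for DFA.

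Some of the ideas have precedents. Squared correlations appear in the covariance of local Whittle and wavelet estimators \cite{RY,wendt}. Fourth moments cancel from the limit law of sample autocorrelations \cite{AW,DR}; Theorem~\ref{t2} uses the same cancellation, and Theorem~\ref{t1} measures its failure for ordinary DFA. Bounding correlations by a Hermite expansion is due to Gebelein and Lancaster (see \cite{janson}). Finally, it has been observed that a peripheral or fictitious base currency inflates ordinary correlations between exchange rates \cite{gorski,drozdz}.

\section{Exchange Rate Data and Notation}

No new data or simulations are used. The study \cite{AI} concerns ten rates $C_i/GBP$ and a basket $EUR/GBP$, with weight $\pi_i=2/11$ for the Belgian Franc and $1/11$ for the others. The window is $514$ days, and the boxes have between $11$ and $67$ days. The reported tail exponents range from $3.30$ to $4.65$, eight of the ten being below $4$. Whether they refer to the density or to the distribution function, they indicate a finite variance but do not allow one to assume a finite fourth moment.

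Let $x_t=(x_{1,t},\dots,x_{m,t})$ be the increments (returns) of $m$ signals on day $t$. Let $\rho_{ij}$ be their correlations, and let $P$ be the matrix with entries $\rho_{ij}^2$. The theorems allow any correlation matrix. To interpret them we use the decomposition of logarithmic returns
\begin{equation}\label{factor}
x_i=e_i-e_0\quad(i=1,\dots,10),\qquad x_E=\sum_i\pi_i x_i .
\end{equation}
Here $e_i$ is the movement specific to $C_i$, and $e_0$ the movement specific to $GBP$. They are uncorrelated, with variances $\sigma_i^2$. A shock common to all the currencies cancels from (\ref{factor}).

Suppose that $\sigma_1=\dots=\sigma_{10}$, and put $\kappa=\sigma_0^2/\sigma_1^2$. Since $\sum\pi_i^2=13/121$, a member of weight $1/11$ has
\begin{equation}\label{kappa}
\rho_{iE}^2=\frac{(11\kappa+1)^2}{(\kappa+1)(121\kappa+13)} .
\end{equation}
This increases from $1/13$ at $\kappa=0$ to $1$ at $\kappa=\infty$. A pound which is just another member has $\kappa=1$, so that $\rho_{iE}^2=36/67\simeq0.54$.

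To define $\alpha$, cut a window of $n$ days into $\lfloor n/s\rfloor$ consecutive boxes of $s$ days. Fit a straight line to the signal in each box, and let $F^2(s)$ be the mean squared residual. The box sizes are
\[
s_r=b\,\ell_r\qquad(r=1,\dots,J),
\]
where $J\ge2$ and the integers $4\le\ell_1<\dots<\ell_J$ are fixed. As $n\to\infty$, the integer $b$ is either constant or tends to infinity with $b/n\to0$. The least squares slope of $\log F$ against $\log s$ is
\begin{equation}\label{alpha}
\alpha=\sum_r c_r\log F^2(s_r),\qquad
c_r=\frac{\log\ell_r-\overline{\log\ell}}{2\sum_{r'}(\log\ell_{r'}-\overline{\log\ell})^2}.
\end{equation}
The $c_r$ increase with $r$ and sum to zero. Hence $\alpha$ is unchanged when the signal is multiplied by a nonzero constant, and $\sum c_rh(s_r)<0$ for every strictly decreasing $h$.

\section{Distribution of the fluctuations of $\alpha$}

In this section the vectors $x_t$ are independent and identically distributed (i.i.d.), with finite nonzero variances. Neither drift nor scale affects $\alpha$, so we take means $0$ and variances $1$. Write $X=|x|^2$ and $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_m)$. By the ergodic theorem, the scatter plots of local exponents over a long record converge to the law of $\boldsymbol\alpha$.

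\subsection{The weights of DFA}

The return on day $k+1$ of a box adds to the signal a step made of $k$ zeros and $s-k$ ones. Its scalar product with the centred time vector is $k(s-k)/2$, and that vector has squared norm $s(s^2-1)/12$. The residual sum of squares is therefore the quadratic form in the returns with symmetric matrix
\begin{equation}\label{K}
K_s(k,l)=\frac{k(s-l)}{s}-\frac{3k(s-k)\,l(s-l)}{s(s^2-1)},\qquad 0\le k\le l<s .
\end{equation}
Summing the diagonal gives the known mean $\E F^2(s)=f(s)=(s^2-4)/(15s)$. Put
\[
\alpha_0=\sum_rc_r\log f(s_r)=\tfrac12+O(b^{-2}).
\]

Let $A_r(t,u)$ be the block diagonal array which repeats $K_{s_r}/f(s_r)$. Its diagonal has average $1$ over each box. Moreover $|A_r|\le5$, because $K_s$ is positive semidefinite with diagonal at most $s/4$. Set
\[
d_t=\sum_rc_rA_r(t,t),\qquad w_{tu}=\sum_rc_rA_r(t,u)\quad(t\ne u).
\]
All these arrays repeat on blocks of $L=b\,\mathrm{lcm}(\ell_1,\dots,\ell_J)$ days, and $d_t$ sums to zero over a block. Define
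\[
V_b=\frac{2}{bL}\sum_{t\ne u\le L}w_{tu}^2,\qquad W_b=\frac1L\sum_{t\le L}d_t^2 .
\]
Let $D_b$ be the value of $d_t$ on a uniformly chosen day of a block.

\begin{lemma}\label{l1}
$V_b$ and $W_b$ are positive. As $b\to\infty$ they have finite positive limits $V_\infty$ and $W_\infty$, and $D_b$ converges in law to some $D_\infty$. There is $c>0$ such that $\Prob(|D_b|\ge c)\ge c$ for all $b$.
\end{lemma}

\begin{proof}
Days $2$ and $s_J$ share a box only at the largest scale, and
\begin{equation}\label{corner}
K_s(1,s-1)=-\frac{2(s-2)}{s(s+1)}\ne0 .
\end{equation}
Thus $V_b>0$. Next, $K_s(1,1)/f(s)=15(s-1)/((s+1)(s+2))$ is strictly decreasing for $s\ge4$. Thus $d_2<0$ and $W_b>0$.

Let $t/b\to\xi$ and $u/b\to\eta\ge\xi$, away from the ends of the boxes. If the two days share a box, $A_r(t,u)$ tends to $15\,g(\{\xi/\ell_r\},\{\eta/\ell_r\})$, where braces denote fractional parts and
\[
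g(y,z)=y(1-z)-3y(1-y)z(1-z).
\]
Bounded convergence gives the three limits. For $\xi<\ell_1$ and $\ell_{J-1}<\eta<\ell_J$, the limit of $w_{tu}$ is the nonzero polynomial $15c_Jg(\xi/\ell_J,\eta/\ell_J)$, so $V_\infty>0$. For small $\xi$ the limit of $d_t$ is $15\xi\sum c_r/\ell_r+O(\xi^2)$, and $\sum c_r/\ell_r<0$, so $W_\infty>0$. The last claim holds because the $D_b$ are uniformly bounded and $\inf_b\E D_b^2>0$.
\end{proof}

The weight of a squared return thus depends on its position in the boxes, and this dependence does not cancel from the slope. Fat tails enter through it.

\subsection{The limit law}

\begin{theorem}\label{t1}
Let $Z_n=\sqrt{n/b}\,(\boldsymbol\alpha-\alpha_0)$, where $\alpha_0$ is subtracted from each coordinate.

(a) If $b\to\infty$, then $Z_n$ converges in law to $N(0,V_\infty P)$ if and only if
\begin{equation}\label{crit}
\E\min(|x|^4,\,nb)=o(b).
\end{equation}

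(b) If $b$ is constant and $\E|x|^4<\infty$, then $Z_n$ converges to the centred Gaussian law with covariances
$V_b\,\rho_{ij}^2+(W_b/b)\,\mathrm{Cov}(x_i^2,x_j^2)$.

(c) Suppose that $\Prob(|x|>z)\sim Bz^{-\nu}$ with $B>0$ and $2<\nu<4$, and that $x/|x|$, given $|x|>z$, converges in law to $\omega$ as $z\to\infty$. If $b/n^{4/\nu-1}\to\beta\in[0,\infty)$, then
\[
n^{1-2/\nu}(\boldsymbol\alpha-\alpha_0)\longrightarrow\sqrt\beta\,G+S\quad\text{in law}.
\]
Here $G\sim N(0,V_\infty P)$, and $S$ is an independent, nonconstant stable vector of index $p=\nu/2$, with
\[
\log\E e^{\I\theta\cdot S}=B\,\E\int_0^\infty\big(e^{\I zY}-1-\I zY\big)\,\frac{p\,dz}{z^{p+1}},
\qquad Y=D\sum_i\theta_i\omega_i^2 .
\]
The variable $D$ is independent of $\omega$. It is $D_b$ if $b$ is constant, and $D_\infty$ otherwise.
\end{theorem}

For a power tail, $\E\min(|x|^4,z)$ is of order $z^{1-\nu/4}$ if $\nu<4$, and of order $\log z$ if $\nu=4$. Condition (\ref{crit}) then reads $b\gg n^{4/\nu-1}$, respectively $b\gg\log n$. In particular (c) starts exactly where (a) stops. For $\nu=3$ the threshold is $b\sim n^{1/3}$.

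The proof separates the squares of the returns from their cross products, and shows that the two contributions become independent. Below, $C$ denotes constants which do not depend on $n$ or $b$.

\begin{lemma}\label{l2}
Fix $k$ and one coordinate of $x$. Let $Q=b^{-1}\sum_{t\ne u\le kb}h_{tu}x_tx_u$. The variables $Q^2$ are uniformly integrable over all $b$ and all arrays with $|h_{tu}|\le C$.
\end{lemma}

\begin{proof}
By truncating and centring, write $x=x'+x''$, where both parts are centred, $x'$ is bounded and $\E x''^2\le\varepsilon$. Let $Q'$ be the same form in $x'$. In $\E Q'^4$ only terms in which every index occurs at least twice survive. There are $O(b^4)$ of them, so $\E Q'^4$ is bounded for each $\varepsilon$. In
\[
Q-Q'=b^{-1}\sum_{t\ne u}h_{tu}(x''_tx_u+x'_tx''_u),
\]
terms with different pairs $\{t,u\}$ are orthogonal. Hence $\E(Q-Q')^2\le C\varepsilon$, and $\varepsilon$ is arbitrary.
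\end{proof}

Call a positive sequence $a=a_n$ \emph{admissible} if $a/n\to0$, the quantities $nb/a^2$ and $n\E\min(X^2/a^2,1)$ are bounded, and
\begin{equation}\label{jump}
\lim_{\lambda\to\infty}\limsup_n\,n\Prob(X>\lambda a)=0 .
\end{equation}
For each $\varepsilon>0$, dominated convergence with the bound $X/\varepsilon$ gives
\begin{equation}\label{dom}
n\E\min\big(X^2/(\varepsilon n)^2,1\big)\to0 .
\end{equation}
So $a=\varepsilon_nn$ is always admissible if $\varepsilon_n\to0$ slowly enough. Put $M=\lfloor n/L\rfloor$, $n'=ML$ and $\chi(\theta)=\E\exp(\I\sum_i\theta_ix_i^2)$.

\begin{proposition}\label{p1}
For every admissible $a$ and every $\theta\in\mathbb R^m$,
\begin{equation}\label{master}
\E\exp\Big(\I\frac na\,\theta\cdot(\boldsymbol\alpha-\alpha_0)\Big)
=\exp\Big(-\frac{nb}{2a^2}V_b\,\theta^{\mathsf T}P\theta\Big)\prod_{t\le n'}\chi\Big(\frac{d_t\theta}{a}\Big)+o(1).
\end{equation}
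\end{proposition}

\begin{proof}
Admissibility implies $L/a\le C\sqrt{b/n}\to0$.

\emph{Linearization.} Consider one coordinate, and let $U_r=F^2(s_r)/f(s_r)$. This is an average of nonnegative box terms of mean $1$. Keeping only the first $n'$ days changes it by $O(b/n)$ in $L^1$. Hence
\[
U_r=U+\frac{S_r+Q_r}{n'}+O_p(b/n),\qquad U=\frac1{n'}\sum_{t\le n'}x_t^2,
\]
where
\[
S_r=\sum_{t\le n'}(A_r(t,t)-1)x_t^2,\qquad Q_r=\sum_{t\ne u\le n'}A_r(t,u)x_tx_u .
\]
By orthogonality $\E Q_r^2\le Cnb\le Ca^2$.

Take $\lambda\ge1$. Outside an event of probability at most $n\Prob(X>\lambda a)$, we may replace $x_t^2$ by $x_t^2\mathbf 1\{X_t\le\lambda a\}$ in $S_r$. The resulting sum has mean zero, because its weights sum to zero. Its variance is at most
\begin{equation}\label{trunc}
C\lambda^2a^2\,n\E\min(X^2/a^2,1).
\end{equation}
Thus $S_r=O_p(a)$. Since $U\to1$, we have $U_r\to1$ in probability. Expanding $\alpha-\alpha_0=\sum c_r\log(U_r/U)$ gives
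\begin{equation}\label{lin}
\frac na(\alpha-\alpha_0)=\frac1a\sum_{t\ne u\le n'}w_{tu}x_tx_u+\frac1a\sum_{t\le n'}d_tx_t^2+o_p(1).
\end{equation}

\emph{Cross products.} Take the scalar product of (\ref{lin}) with $\theta$. The main term is a sum of $M$ independent copies of $q+\gamma$, where
\[
q=\frac1a\sum_i\theta_i\sum_{t\ne u\le L}w_{tu}x_{i,t}x_{i,u},\qquad
\gamma=\sum_{t\le L}\gamma_t,\qquad \gamma_t=\frac{d_t}a\sum_i\theta_ix_{i,t}^2 .
\]
For $t\ne u$ we have $\E(x_{i,t}x_{i,u}x_{j,t}x_{j,u})=\rho_{ij}^2$. Hence $\E q=0$ and $M\E q^2=(n'b/a^2)V_b\,\theta^{\mathsf T}P\theta$. By Lemma~\ref{l2}, $Mq^2$ is uniformly integrable, so
\[
\E e^{\I q}=1-\tfrac12\E q^2+o(1/M).
\]
Therefore $(\E e^{\I q})^M$ equals the Gaussian factor in (\ref{master}) up to $o(1)$. The product in (\ref{master}) is $(\E e^{\I\gamma})^M$.

\emph{Independence.} It remains to compare the $M$-th powers of $z=\E e^{\I(q+\gamma)}$ and $z'=\E e^{\I q}\,\E e^{\I\gamma}$. Put
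\[
\phi_t=\E e^{\I\gamma_t},\qquad \delta=\sum_{t\le L}(1-|\phi_t|^2),\qquad \zeta=e^{\I\gamma}-\E e^{\I\gamma}.
\]
As $\sum_t\E|\gamma_t|\le CL/a\to0$, we have $\delta\to0$, and $\zeta\to0$ in probability. Now
\[
z-z'=\I\,\E(qe^{\I\gamma})+\E\big[(e^{\I q}-1-\I q)\zeta\big].
\]
The last term is at most $\E(q^2|\zeta|)/2$ in modulus. This is $o(1/M)$, by uniform integrability and $|\zeta|\le2$.

For the other term, let $\mu_{i,t}=\E(x_{i,t}e^{\I\gamma_t})$. Since $x_{i,t}$ is centred, the Cauchy--Schwarz inequality gives $|\mu_{i,t}|^2\le1-|\phi_t|^2$. By independence of the days,
\[
|\E(qe^{\I\gamma})|\le\frac Ca\sum_i\Big(\sum_{t\le L}|\mu_{i,t}|\Big)^2\le\frac{CL}{a}\,\delta .
\]
So $|z-z'|\le\varepsilon_n(\delta+1/M)$ for some $\varepsilon_n\to0$. Also $|z'|\le\prod|\phi_t|\le e^{-\delta/2}$. For large $n$, both $|z|$ and $|z'|$ are therefore at most $1-\delta/4+1/M$. It follows that
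\[
|z^M-z'^M|\le\varepsilon_n\,(M\delta+1)\,e^{1-(M-1)\delta/4}\le C\varepsilon_n\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
\emph{Sufficiency in (a).} Take $a=\sqrt{nb}$. Condition (\ref{crit}) says that $n\E\min(X^2/a^2,1)\to0$, so $a$ is admissible. The truncation leading to (\ref{trunc}), with $\lambda=1$, shows that $a^{-1}\sum d_tx_{i,t}^2\to0$ in probability. The product in (\ref{master}) therefore tends to $1$.

\emph{Necessity in (a).} Since $\min(|x|^4,nb)\le m\sum_i\min(x_i^4,nb)$, we may take $m=1$.

We first show that tightness of $Z_n$ forces (\ref{jump}) with $a=\sqrt{nb}$. Otherwise, along a subsequence, there are $\lambda_n\to\infty$ such that $n\Prob(X>z_n)$ stays away from zero, where $z_n=\lambda_n\sqrt{nb}$. Let $T$ be the set of days $t\le n'$ with $|d_t|\ge c$. By Lemma~\ref{l1}, $|T|\ge cn'$. Choose $\tau$ uniformly in $T$, and replace $x_\tau$ by an independent return $x^*$ conditioned on $X^*=(x^*)^2>z_n$. Stars will denote the modified sample.

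Its law has density $H/\E H$ with respect to the original law, where $H$ counts the days $t\in T$ with $X_t>z_n$. As $H$ is binomial, $\E(H/\E H)^2\le1+1/\E H\le C$. By the Cauchy--Schwarz inequality, an event of probability $\varepsilon$ has probability at most $C\sqrt\varepsilon$ after the modification. Consequently $Z_n^*$ is tight. Also $X^*/n\to0$ in probability, since $\E X<\infty$ gives $\max_{t\le n}X_t/n\to0$ in the original sample.

With $n_r=s_r\lfloor n/s_r\rfloor$,
\[
n_r(U_r^*-U_r)=A_r(\tau,\tau)(X^*-X_\tau)+2(x^*-x_\tau)\sum_{u\ne\tau}A_r(\tau,u)x_u .
\]
The last sum is $O_p(\sqrt b)$, while $X_\tau=O_p(1)$ and $X^*/b\to\infty$. Hence $U_r^*-U_r=(A_r(\tau,\tau)+o_p(1))X^*/n$. We know that $U_r\to1$, because an admissible sequence always exists. Thus
\[
Z_n^*-Z_n=(d_\tau+o_p(1))\,X^*/\sqrt{nb}.
\]
The right side tends to infinity in modulus, which contradicts tightness.

Now define $a$ by
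\begin{equation}\label{adef}
nb/a^2+n\E\min(X^2/a^2,1)=1 .
\end{equation}
The left side decreases continuously from $\infty$ to $0$ as $a$ grows, so $a$ exists. We have $a\ge\sqrt{nb}$, and $a/n\to0$ by (\ref{dom}). By the previous step $a$ is admissible.

Pass to any subsequence on which $nb/a^2$ has a limit $\beta\in[0,1]$. By hypothesis, the left side of (\ref{master}) tends to $e^{-\beta V_\infty\theta^2/2}$, and so does the Gaussian factor. The product therefore tends to $1$ for every $\theta$. Being a characteristic function, it does so uniformly on $[0,1]$. With $X'$ an independent copy of $X$, it follows that
\[
\sum_{t\le n'}\E\Big[1-\cos\frac{\theta d_t(X-X')}{a}\Big]=\sum_{t\le n'}\big(1-|\chi(d_t\theta/a)|^2\big)\to0
\]
uniformly on $[0,1]$. Integrate over $\theta$, use $1-(\sin y)/y\ge\min(y^2,1)/7$, and keep only the days in $T$. This gives $n\E\min((X-X')^2/a^2,1)\to0$.

Since $\E X'=1$, we have $\Prob(X'\le2)\ge1/2$. If $X'\le2$ and $X\ge4$, then $X-X'\ge X/2$. Therefore
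\[
n\E\min(X^2/a^2,1)\le\frac{16}{b}+8n\E\min\big((X-X')^2/a^2,1\big)\to0 .
\]
By (\ref{adef}), $a^2\sim nb$, and (\ref{crit}) follows along the subsequence. Every subsequence contains one of this kind, so (\ref{crit}) holds.

\emph{Part (b).} The sequence $a=\sqrt{nb}$ is admissible by Markov's inequality. The product in (\ref{master}) is the characteristic function of a normalized sum of $M$ i.i.d.\ centred blocks of finite variance. By the central limit theorem it tends to $\exp(-W_b\mathrm{Var}(\sum_i\theta_ix_i^2)/(2b))$.

\emph{Part (c).} Take $a=n^{2/\nu}$. Then $nb/a^2\to\beta$ and $n\Prob(X>\lambda a)\to B\lambda^{-p}$. Integrating the tail shows that $n\E\min(X^2/a^2,1)$ is bounded, so $a$ is admissible.

Let $\chi_0$ be the characteristic function of the centred vector $(x_i^2-1)_i$. This vector is regularly varying with index $p\in(1,2)$. The multivariate stable limit theorem \cite{rvaceva} gives, locally uniformly in $\theta$,
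\[
n\log\chi_0(\theta/a)\to\Psi(\theta),
\]
where $\Psi$ is the expression for $\log\E e^{\I\theta\cdot S}$ in the statement with $D$ replaced by $1$. Since $\sum d_t=0$, we may replace $\chi$ by $\chi_0$ in (\ref{master}). The product is then
\[
\exp\Big(\frac1n\sum_{t\le n'}\Psi(d_t\theta)+o(1)\Big)\to\exp\E\Psi(D\theta).
\]
For $\theta=(1,\dots,1)$ we have $Y=D$, which is not identically zero by Lemma~\ref{l1}. So $S$ is not constant.
\end{proof}

Part (c) matters for (\ref{factor}). Let the $e_i$ be independent, and Gaussian for the members, and let $e_0$ have symmetric power tails of index $\nu\in(2,4)$. Then $\omega$ is a fixed vector up to sign, so $S$ is carried by a line. For $\beta=0$ every scatter plot collapses onto a straight line, however small $\sigma_0>0$ may be. Jumps of the pound alone can produce perfectly correlated exponents.

\section{Correlations between fluctuations in sliding boxes}

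The transition can be removed by averaging over all $n-s+1$ positions of a box, as in \cite{PP}. Let $\tilde{\boldsymbol\alpha}$ be the resulting exponents, and put
\[
B_r(h)=\frac{1}{s_rf(s_r)}\sum_{k=0}^{s_r-1-h}K_{s_r}(k,k+h),\qquad
\tilde w(h)=\sum_rc_rB_r(h).
\]

\begin{theorem}\label{t2}
(a) For all i.i.d.\ returns of finite variance, with $b$ constant or growing,
\[
\sqrt{n/(b\tilde V_b)}\;(\tilde{\boldsymbol\alpha}-\alpha_0)\longrightarrow N(0,P)\quad\text{in law},
\qquad \tilde V_b=\frac4b\sum_{h\ge1}\tilde w(h)^2 .
\]

(b) Let $b$ be constant, and multiply these centred returns by a common volatility $v_t>0$ which is stationary, ergodic and independent of them. Assume $\E v_0^2=1$ and $\E v_0^2v_h^2<\infty$ for $1\le h<s_J$. Then the same limit holds, with $\tilde w(h)^2$ replaced by $\tilde w(h)^2\,\E v_0^2v_h^2$ in $\tilde V_b$.
\end{theorem}

\begin{proof}
At lag $h=s_J-2$ only the largest scale contributes, so $\tilde V_b>0$ by (\ref{corner}). If $b\to\infty$ and $h/s_r\to z\le1$, integration of $g$ gives
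\[
B_r(h)\to\tfrac12(1-z)^3(2-9z-3z^2),
\]
in agreement with \cite{lov}. Only $r=J$ contributes when $\ell_{J-1}<h/b<\ell_J$. Thus $\tilde V_b$ has a finite positive limit.

In $(n-s_r+1)\tilde F^2(s_r)/f(s_r)$, the ordered pair $(t,u)$ has coefficient $B_r(|t-u|)$, unless both days lie within $s_r$ days of the same end of the window. The end corrections have bounded coefficients and are $O_p(b)$. Since $B_r(0)=1$,
\[
\frac{\tilde F^2(s_r)}{f(s_r)}=\frac1n\sum_tx_t^2+\frac2n\sum_{t>u}B_r(t-u)x_tx_u+O_p(b/n).
\]
The first term tends to $1$ and is the same for every $r$. The second is $O_p(\sqrt{b/n})$. Hence
\begin{equation}\label{slide}
\tilde\alpha-\alpha_0=\frac2n\sum_{t>u}\tilde w(t-u)x_tx_u+o_p\big(\sqrt{b/n}\big).
\end{equation}

(a) After normalization, the covariance matrix of the sum in (\ref{slide}) tends to $P$. Cut the window into stretches of $kb$ days, and delete the pairs which are not contained in one complete stretch. This removes $O(nb/k+kb^2)$ nonzero terms, whose normalized variance is $O(1/k)+o(1)$. The remaining stretches are independent, and they satisfy Lindeberg's condition by Lemma~\ref{l2}. Let $n\to\infty$ and then $k\to\infty$.

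(b) The sequence of returns is stationary and ergodic, and the products $x_tx_u$ with $0<t-u<s_J$ are still orthogonal. So (\ref{slide}) remains valid. The variables $x_{i,t}\sum_{h\ge1}\tilde w(h)x_{i,t-h}$ are stationary ergodic martingale differences. Their covariances are $\rho_{ij}^2\sum_h\tilde w(h)^2\E v_0^2v_h^2$. The central limit theorem for square integrable, stationary ergodic martingale differences \cite{bill} completes the proof.
\end{proof}

With sliding boxes, the limiting scatter plot therefore has correlation and regression slope $\rho_{ij}^2$, whatever the tails, provided that the variance is finite.

\section{Intercorrelations between local exponents}

A limit theorem cannot by itself settle what happens in a window of $514$ days. We now fix the window, the box sizes and a record of $N$ days. The boxes may be disjoint or sliding.

Assume that, given a random $N\times N$ matrix $\Gamma$, the returns are jointly Gaussian and centred, with
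\begin{equation}\label{sep}
\mathrm{Cov}(x_{i,t},x_{j,u}\mid\Gamma)=\rho_{ij}\,\Gamma_{tu}
\end{equation}
after each series has been rescaled. Assume also that $\log\E(F^2(s_r)\mid\Gamma)$ is square integrable for every window and scale. This includes multivariate Student returns of any tail index, common volatility clustering, and fractional Gaussian noises with a common Hurst exponent. Stationarity is not required.

Let $\mathbf a_i$ be the vector of the local exponents of series $i$ over all positions of the window, with their time average subtracted. Assuming that it is not identically zero, define
\[
R_{ij}=\frac{\E\langle\mathbf a_i,\mathbf a_j\rangle}{\sqrt{\E|\mathbf a_i|^2\,\E|\mathbf a_j|^2}} .
\]
This is the correlation coefficient of a scatter plot of \cite{AI}, with each of its three sums replaced by its expectation.

\begin{theorem}\label{t3}
There are numbers $p_k\ge0$ with $\sum p_k=1$, which do not depend on the pair $(i,j)$ or on $\rho$, such that
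\begin{equation}\label{series}
R_{ij}=\sum_{k\ge0}p_k\,\rho_{ij}^{2k}.
\end{equation}
If $R_0<1$ is any entry of the matrix $R$, then for every pair
\begin{equation}\label{lower}
\rho_{ij}^2\ge\frac{R_{ij}-R_0}{1-R_0}.
\end{equation}
If $\Gamma$ is nonrandom and the returns are stationary, then $p_0=0$ and $R_{ij}\le\rho_{ij}^2$.
\end{theorem}

\begin{proof}
Given $\Gamma$, the ratio $F^2/\E(F^2\mid\Gamma)$ has the law of $\sum\lambda_kG_k^2$, with standard Gaussian $G_k$ and weights $\lambda_k\ge0$ of sum $1$. By concavity,
\[
\sum\lambda_k\log G_k^2\le\log\sum\lambda_kG_k^2\le\sum\lambda_kG_k^2 .
\]
Both bounds have $L^2$ norm bounded by an absolute constant. So $\E|\mathbf a_i|^2<\infty$.

Write the $i$-th series as $\Gamma^{1/2}\mathbf z_i$. The $\mathbf z_i$ are jointly Gaussian standard vectors, independent of $\Gamma$, with cross covariance $\rho_{ij}$ times the identity. Because $\alpha$ ignores the scale and the sign of a signal, $\mathbf a_i=\Phi(\Gamma,\mathbf z_i)$ for a single function $\Phi$, which is even in $\mathbf z$.

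For fixed $\Gamma$, expand $\Phi=\sum_k\Phi_k$ in Hermite polynomials of total degree $k$. The odd terms vanish. Mehler's formula \cite{janson} states that terms of different degrees remain orthogonal when evaluated at $\mathbf z_i$ and $\mathbf z_j$, and that
\[
\E\big(\langle\Phi_k(\mathbf z_i),\Phi_k(\mathbf z_j)\rangle\mid\Gamma\big)=\rho_{ij}^k\,\E\big(|\Phi_k|^2\mid\Gamma\big).
\]
Averaging over $\Gamma$ proves (\ref{series}), with $p_k=\E|\Phi_{2k}|^2/\E|\Phi|^2$.

It follows that $p_0\le R_0$ and $R_{ij}\le p_0+(1-p_0)\rho_{ij}^2$. The last expression is nondecreasing in $p_0$, which gives (\ref{lower}). For nonrandom $\Gamma$ and stationary returns, all the local exponents have the same mean, so $\Phi_0=0$.
\end{proof}

The unknown tails, memory and volatility have disappeared from (\ref{lower}): a weakly correlated pair serves to calibrate the others. We can now state what strong correlations imply about the pound.

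\begin{corollary}\label{c1}
Assume (\ref{sep}), with the correlations given by (\ref{factor}). For two members $i\ne j$, put
\[
R_*=\frac{\min(R_{iE},R_{jE})-R_0}{1-R_0}.
\]
If $1/2<R_*<1$, then, whatever the weights of the basket,
\begin{equation}\label{out}
\sigma_0^2\ \ge\ \frac{2R_*-1}{2(1-R_*)}\;\sigma_i\sigma_j .
\end{equation}
\end{corollary}

\begin{proof}
Regard correlations as cosines. By (\ref{lower}), the lines spanned by $x_i$ and $x_j$ each make an angle at most $\arccos\sqrt{R_*}$ with the line spanned by $x_E$. Hence $|\rho_{ij}|\ge\cos(2\arccos\sqrt{R_*})=2R_*-1$. On the other hand,
\[
0\le\rho_{ij}=\frac{\sigma_0^2}{\sqrt{(\sigma_0^2+\sigma_i^2)(\sigma_0^2+\sigma_j^2)}}\le\frac{\sigma_0^2}{\sigma_0^2+\sigma_i\sigma_j}.
\]
Combining the two inequalities gives (\ref{out}).
\end{proof}

For instance, $R_*=0.9$ would force $\sigma_0^2\ge4\sigma_i\sigma_j$. Conversely, take stationary Gaussian returns satisfying (\ref{sep}) and $\kappa=1$. Then (\ref{kappa}) and Theorem~\ref{t3} give $R_{iE}\le36/67$ for the members of weight $1/11$, for every window, record length and memory.

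One last statement needs no probabilistic model at all.

\begin{proposition}\label{p2}
Let the signals be $z_i-\lambda z_0$, with arbitrary paths $z_i,z_0$ and $\lambda>0$. Suppose that $F[z_0]>0$ and $F[z_i]\le\varepsilon\lambda F[z_0]$ for every $i$, window and scale, where $\varepsilon<1$. Then in every window
\[
\big|\alpha_i-\alpha[z_0]\big|\le2\Big(\sum_r|c_r|\Big)\log\frac1{1-\varepsilon}.
\]
\end{proposition}

\begin{proof}
$F$ is a seminorm, so $F[z_i-\lambda z_0]/(\lambda F[z_0])$ lies in $[1-\varepsilon,1+\varepsilon]$. Insert this in (\ref{alpha}).
\end{proof}

As $\lambda\to\infty$, all the local exponents, including that of the basket, approach one curve. A sufficiently erratic base currency therefore reproduces observations (i)--(iii), even if the ten members have nothing to do with it or with each other.

Published data agree with this picture. In a companion paper \cite{AI2}, Ausloos and Ivanova repeated their analysis with other base currencies. With the dollar and the yen they found the same four strongly correlated members as with the pound, namely $DEM$, $FRF$, $BEF$ and $NLG$. With the Danish krone, which belonged to the Exchange Rate Mechanism, they found no correlation. Read as a test of membership, the correlation matrix would admit the yen and reject the krone. This ordering is the one predicted by (\ref{kappa}), with $\kappa$ large for the yen and small for the krone.

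\section{Conclusion}

The joint fluctuations of DFA exponents have two sources. Products of returns on different days give a Gaussian term with correlations $\rho_{ij}^2$. Squared returns, weighted by their position in the boxes, give an asymptotically independent term. For growing boxes the second term is negligible exactly under (\ref{crit}). For tail index $2<\nu<4$ it is stable and dominant below $b\sim n^{4/\nu-1}$. Sliding boxes eliminate it, which is a reason to prefer them for financial series.

The hypotheses should be kept in mind. Theorem~\ref{t1} concerns independent returns, and does not contain the Gaussian long-memory limit theorems. Theorem~\ref{t3} allows memory and clustering, but requires them to be shared by all the rates. No numerical correlations are tabulated in \cite{AI}, so our comparison with the data is qualitative and gives no estimate of $\kappa$.

Did the local exponents show, then, that $GBP$ was already part of $EUR$? They did not, since a distant currency meets all three criteria of \cite{AI}. Under the hypotheses of Corollary~\ref{c1} they point the other way: the closer the correlations are to unity, the more the specific movements of the pound must exceed those of the members concerned.

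\end{document}
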